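\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ov}[2]{\langle #1|#2\rangle}

\title{No Fine-Tuned Exceptions to the\\ Topological Equivalence Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cummings and Heckman argued that a topological field theory (TFT) in AdS cannot decouple from gravity, provided that it responds to a Hawking-Page transition. We remove this proviso for unitary TFTs with a unique vacuum, in every spacetime dimension $D+1\geq 3$. Every non-invertible theory responds to a single transition, the one between the AdS soliton and the black brane. The two states have fidelity at most $1/4$ (at most $1/2$ in three dimensions), and these bounds are sharp. To treat invertible theories, we prove that pairs of explicit Einstein saddles with a common conformal boundary generate the oriented bordism group in every dimension. It follows that an oriented theory which takes the same value on all saddles is trivial. Under semi-classical assumptions which we state, no other oriented theory decouples.
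\end{abstract}

\section{Introduction}

A topological field theory has no stress tensor, so one might hope to append it to a theory of gravity without disturbing anything else. The sum over topologies stands in the way. Consider asymptotically AdS spacetimes of dimension $d=D+1\geq 3$ with conformal boundary $X$. Each bulk manifold $M$ prepares a state $\ket{M}$ in the TFT Hilbert space $\Ha(X)$, and gravity combines these into
\begin{equation}\label{eq:sum}
\ket{\Psi_N}=\sum_M w_M(N)\,\ket{M}.
\end{equation}
The weights depend on a parameter $N$ which grows with $L_{\rm AdS}/L_{\rm pl}$. If the states $\ket{M}$ differ, the TFT can therefore learn about Newton's constant.

Cummings and Heckman \cite{CH} named this the topological equivalence principle, and used it to argue against decoupled TFT sectors. Their argument applies to theories whose correlators change across a Hawking-Page transition. They left open whether a theory tuned to ignore these transitions can be detected by other saddles.

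In this note we answer this question. Throughout, a TFT is unitary and \emph{simple}, meaning $\dim\Ha(S^D)=1$. It is \emph{invertible} if all of its Hilbert spaces are one-dimensional, and \emph{trivial} if in addition its partition function is $1$ on every closed manifold. A \emph{saddle} is a smooth, connected, conformally compact Einstein manifold.

Our first result concerns the boundary $T^D$ and the two saddles
\begin{equation}\label{eq:solitons}
M_1=B^2\times S^1\times T^{D-2},\qquad M_2=S^1\times B^2\times T^{D-2}.
\end{equation}
Taking the second circle as Euclidean time, these are the AdS soliton and the black brane \cite{HM,SSW}. Define the fidelity $F=|\ov{M_1}{M_2}|^2/\big(\ov{M_1}{M_1}\ov{M_2}{M_2}\big)$.

\begin{theorem}\label{thm:gap}
For a non-invertible oriented or spin TFT, $F\leq 1/2$ if $D=2$ and $F\leq 1/4$ if $D\geq3$. Both constants are sharp. Moreover, for any boundary state $\bra{b}$ with $\ov{b}{M_1},\ov{b}{M_2}\neq0$, there is a topological operator of norm one, supported on a $T^{D-1}\subset T^D$, whose expectation values in $M_1$ and $M_2$ differ by at least $1-1/\sqrt2$.
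\end{theorem}

Invertible theories have $F=1$. Up to an Euler term they are bordism invariants, so detecting them requires saddles of a more varied topology.

\begin{theorem}\label{thm:bord}
For every $d\geq3$, the oriented bordism group $\Omega_d$ is generated by the manifolds $\overline{M}\cup M'$, where $M$ and $M'$ are saddles with the same connected conformal boundary.
\end{theorem}

\begin{theorem}\label{thm:main}
Suppose that an oriented TFT has $\ket{M}=\ket{M'}$ whenever $M$ and $M'$ are oriented saddles with the same connected conformal boundary. Then it is trivial.
\end{theorem}

These are mathematical statements, and they assume neither a Lagrangian nor an extension of the TFT to corners. Passing from them to non-decoupling requires assumptions on the weights $w_M$, as it does in \cite{CH}. We state ours in section \ref{sec:setup}.

Several earlier results are close in spirit. Benini, Copetti and Di Pietro \cite{BCD} observed that a 3D Chern-Simons theory is independent of the bulk topology only when it has no non-trivial lines. Schommer-Pries \cite{SP} proved that a once-extended TFT with $\dim\Ha(T^D)=1$ is invertible. Theorem \ref{thm:gap} tests just two vectors in $\Ha(T^D)$ and gives a gap, at the price of unitarity. McNamara and Wang \cite{MW} relate Hilbert space factorization to completeness of the spectrum, a complementary constraint which does not refer to particular saddles.

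The plan is as follows. Section \ref{sec:review} reviews the argument of \cite{CH} and what it leaves open. Section \ref{sec:setup} gives our setup, and section \ref{sec:surgery} derives general constraints on TFT states. We treat non-invertible theories in section \ref{sec:solitons} and invertible ones in section \ref{sec:nuts}, and conclude in section \ref{sec:conc}. Appendices \ref{app:metrics} and \ref{app:bord} contain the Einstein metrics and the bordism computation, and Appendix \ref{app:examples} gives examples.

\section{The Hawking-Page Argument}\label{sec:review}

If a bulk TFT is decoupled, the boundary theory is the product of the large $N$ CFT and an edge sector which is independent of $N$. Reference \cite{CH} tests this on $S^p\times S^{D-p}$, where either sphere can contract in the bulk \cite{HP,AUW}. An operator which wraps one sphere evaluates to its quantum dimension in one saddle, and generically not in the other. Its expectation value then depends on the gravitational weights, which contradicts the factorization.

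Two issues remain. First, a non-invertible theory can be blind to the ordinary transition with $p=1$, and the saddles for other $p$ are under less control. Reference \cite{CH} regards theories blind to all of these transitions as pathological, but defers ruling them out. Second, in an invertible theory every operator acts on $\Ha(X)$ as a number, so no normalized correlator can depend on the saddle. Some invertible theories do not even see these transitions in their partition function. Appendix \ref{app:examples} illustrates both issues.

\section{Unitary TFTs in the Bulk}\label{sec:setup}

A unitary TFT $Z$ obeys Atiyah's gluing axioms, with finite-dimensional Hilbert spaces, and sends the reflection of a bordism to the adjoint operator. For spin theories the Hilbert spaces are $\Z_2$-graded, and all circle factors below are antiperiodic. We use three standard consequences.
\begin{enumerate}
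\item[(Z1)] $\ov{M}{M'}=Z(\overline M\cup M')$, and $Z(Y\times S^1)=\dim\Ha(Y)$.
\item[(Z2)] The local operators $\Ha(S^{d-1})$ form a commutative $C^*$-algebra. Its minimal projections $\pi_a$ split any unitary theory into simple ones $Z_a$ \cite{Sawin}. On a connected manifold $Z=\sum_aZ_a$, and $Z_a$ is computed by inserting $\pi_a$ at a point.\footnote{In the spin case the algebra is graded-commutative and has no nilpotent ideal, so it is purely even. For a TFT which is not simple, our results apply to each summand.}
\item[(Z3)] In a simple theory $\kappa=Z(S^d)>0$, and connected sum with a closed manifold $M$ multiplies any amplitude by $Z(M)/\kappa$.
\end{enumerate}
For a product of circles $T^m$, the reduction $Z(-\times T^m)$ is again a unitary theory, though it need not be simple.

We now couple to gravity. The CFT partition function is $Z^{\rm CFT}_N=\sum_Mw_M(N)$, and the boundary condition for the TFT is a state $\bra b$. Following \cite{CH}, the TFT is \emph{decoupled} if, for every topological operator $\mathcal U$ on the boundary,
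\begin{equation}\label{eq:dec}
\bra{b}\,\mathcal U\,\ket{\Psi_N}=Z^{\rm CFT}_N\,Z^{\rm edge}_{\mathcal U},
\end{equation}
with $Z^{\rm edge}_{\mathcal U}$ independent of $N$. We hold the boundary geometry fixed when varying $N$, so the edge sector may depend on that geometry. We take $\bra b$ to be independent of $N$ and continuous in the geometry, with a non-zero edge partition function.

We use two assumptions on the gravitational sector.
\begin{enumerate}
\item[(G1)] Take a rectangular $T^D$ whose two shortest sides are $L_1$ and $L_2$. If $L_1\neq L_2$, the soliton which contracts the shorter one dominates, so that $\ket{\Psi_N}/Z_N^{\rm CFT}\to\ket{M_i}$ as $N\to\infty$. At finite $N$, correlators are continuous in the lengths.
\item[(G2)] The explicit saddles of section \ref{sec:nuts} contribute and are not cancelled by others. That is, if $\sum_Mw_M(N)c_M=0$ for all $N$, with $c_M$ independent of $N$, then $c_M=0$ for these saddles.
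\end{enumerate}
The first is the usual phase structure on the torus \cite{HM,SSW}, and it is all we need for non-invertible theories. The second is stronger, since these saddles need not dominate. It is used only for invertible theories.

\section{TFT States and Surgery}\label{sec:surgery}

Let $Z$ be simple, and set $z_p=Z(S^p\times S^{d-p})$. The two fillings $S^p\times B^{d-p}$ and $B^{p+1}\times S^{D-p}$ of $S^p\times S^{D-p}$ have squared norms $z_p$ and $z_{p+1}$, and overlap $\kappa$. Hence every $z_p$ is positive, and the fidelity of these two states is
\begin{equation}
\tau_p=\frac{\kappa^2}{z_p\,z_{p+1}}\in(0,1].
\end{equation}
Simplicity gives $z_1=z_D=1$ and $z_0=z_d=\kappa^2$, so $\tau_0=\tau_D=1$.

We first identify the theories which ignore all of the generalized Hawking-Page transitions.\footnote{A similar criterion for fully extended theories is due to Freed and Teleman, as reported in \cite{SP}. The form of the partition function is known from \cite{FH,Yonekura}.}

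\begin{lemma}\label{lem:inv}
$Z$ is invertible if and only if $\tau_p=1$ for all $p$. In that case $Z(M)=\kappa^{\chi(M)/2}\omega(M)$ on closed manifolds, where $\omega$ is a $U(1)$-valued bordism invariant, and $\kappa=1$ if $d$ is odd.
\end{lemma}

\begin{proof}
Invertibility clearly implies $\tau_p=1$. Conversely, suppose that all $\tau_p=1$. Then $z_p=\kappa^{1+(-1)^p}$, and $z_d=\kappa^2$ forces $\kappa=1$ for odd $d$. Equality in the Cauchy-Schwarz inequality gives
\[
\ket{B^{p+1}\times S^{D-p}}=\frac{\kappa}{z_p}\,\ket{S^p\times B^{d-p}}.
\]
Attaching a handle of index $i$ to a $(d+1)$-manifold $U$ thus multiplies $Z(\partial U)$ by $\kappa^{(-1)^i}$. This also holds for $i=0$ and $i=d+1$, which create and delete a sphere. So $Z(\partial U)=\kappa^{\chi(U)}$.

Taking $U=Y\times B^2$ gives $\dim\Ha(Y)=\kappa^{\chi(Y)}$. This equals $1$, because either $\kappa=1$ or $Y$ is odd-dimensional. For even $d$ we have $\chi(\partial U)=2\chi(U)$, so in all cases $\omega=\kappa^{-\chi/2}Z$ is multiplicative and equals $1$ on boundaries. It has modulus one because $M\sqcup\overline M$ bounds.
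\end{proof}

Next we build operators from surgery. Let $\gamma$ be a framed $p$-sphere in a closed $D$-manifold $Y$, and let $W_\gamma$ be the bordism which attaches a handle along it. The operator $E_\gamma=Z(W_\gamma)^\dagger Z(W_\gamma)$ is the amplitude of $Y\times[0,1]$ with a surgery on $\gamma\times\{1/2\}$. In $E_\gamma^2$, the second copy of $\gamma$ bounds a framed disk after the first surgery. The second surgery is therefore a connected sum with $S^{p+1}\times S^{D-p}$, and (Z3) shows that
\begin{equation}\label{eq:proj}
P_\gamma=\frac{\kappa}{z_{p+1}}\,E_\gamma
\end{equation}
is an orthogonal projection. It commutes with any operator whose support is disjoint from $\gamma$.

In three dimensions these projections obey the Temperley-Lieb relations. The next lemma is then the first step of the index theorem of Jones \cite{Jones}, in the form given by Wenzl \cite{Wenzl}.

\begin{lemma}\label{lem:jones}
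If $d=3$ and $Z$ is not invertible, then $\kappa^2\leq1/2$.
\end{lemma}

\begin{proof}
Here $z_1=z_2=1$, so $\tau=\tau_1=\kappa^2<1$ by Lemma \ref{lem:inv}. On a genus two surface choose curves $\gamma_0,\dots,\gamma_3$ such that consecutive ones meet once and the others are disjoint. In the spin case take all four to be antiperiodic. Put $e_i=P_{\gamma_i}$.

If $\gamma$ and $\gamma'$ meet once, the two handles in $W_{\gamma'}\circ\overline{W}_\gamma$ cancel, so $Z(W_{\gamma'})Z(W_\gamma)^\dagger$ is unitary. Hence $E_\gamma E_{\gamma'}E_\gamma=E_\gamma$, which gives $e_ie_{i\pm1}e_i=\tau e_i$.

The operator $Q=(e_1-e_2)^2$ then satisfies $Q^2=(1-\tau)Q$, so $Q\leq1-\tau$. Since $e_3$ commutes with $e_1$,
\[
0\leq e_3(1-\tau-Q)e_3=(1-2\tau)\,e_3(1-e_1).
\]
It remains to see that the projection $e_3(1-e_1)$ is non-zero. Multiplying it on both sides by $e_0$ gives $(1-\tau)e_0e_3$. Now $e_0e_3$ is a positive multiple of $\ket H\bra H$ for a genus two handlebody $H$, and $\ov HH=1/\kappa\neq0$ by (Z3).
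\end{proof}

The main step toward Theorem \ref{thm:gap} is a sum rule for compactification on a circle.

\begin{lemma}\label{lem:sum}
Let $d\geq4$, and write $Z(-\times S^1)=\bigoplus_aZ_a$ with each $Z_a$ simple. Then
\begin{equation}\label{eq:sumrule}
\sum_a\tau_1(Z_a)\leq\sum_aZ_a(S^D)=1.
\end{equation}
If $Z$ is not invertible, then no $Z_a$ is invertible.
\end{lemma}

\begin{proof}
The equality is $Z(S^D\times S^1)=1$. Since $\tau_1(Z_a)=Z_a(S^D)^2/Z_a(S^2\times S^{D-2})$, the inequality will follow from
\begin{equation}\label{eq:key}
Z_a(S^2\times S^{D-2})\geq Z_a(S^D).
\end{equation}
For $D=3$ the left side is $1$, and there is nothing to prove.

Let $D\geq4$, and consider $\ket\psi=\ket{S^2\times B^{D-2}\times S^1}$. On its boundary, support $\pi_a$ on a circle $c=\{x\}\times\{y\}\times S^1$. Take $\gamma=S^2\times\{y'\}\times\{t\}$ with $y'\neq y$ and the product framing. Then $\pi_a$ and $P_\gamma$ are commuting projections, so
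\[
Z_a(S^2\times S^{D-2})=\bra\psi\pi_a\ket\psi\geq\bra\psi\pi_aP_\gamma\ket\psi=\frac{\kappa}{z_3}\,Z(\widehat M;\pi_a\text{ on }c).
\]
Here $\widehat M$ is the result of surgery on $\gamma$ in $S^2\times S^{D-2}\times S^1$. Equivalently $\widehat M=\partial(B^3\times C)$, where $C$ is $S^{D-2}\times S^1$ with a ball removed.

The manifold $C$ consists of a neighborhood $B^{D-2}\times S^1$ of $\{y\}\times S^1$, together with one handle attached along $\partial B^{D-2}\times\{t_0\}$ with the product framing. Thus $\widehat M$ arises from $\partial(B^3\times B^{D-2})\times S^1=S^D\times S^1$ by surgery on a great sphere $S^{D-3}\subset S^D\times\{t_0\}$. This sphere bounds a framed hemisphere which avoids $c$. Therefore
\[
\widehat M=(S^D\times S^1)\,\#\,(S^{D-2}\times S^3),
\]
with $c$ a product circle in the first summand. By (Z3) the amplitude is $Z_a(S^D)\,z_3/\kappa$, which proves line \eqref{eq:key}.

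Finally, suppose that some $Z_a$ is invertible. Then $\tau_1(Z_a)=1$, and all the terms in line \eqref{eq:sumrule} are positive. So $Z_a$ is the only summand, and $Z_a(S^D)=1$. By Lemma \ref{lem:inv}, $\dim\Ha(Y)=Z_a(Y)$ has modulus one for every $Y$, so $Z$ is invertible.
\end{proof}

\section{Solitons and Non-Invertible TFTs}\label{sec:solitons}

We now prove Theorem \ref{thm:gap}. Let $Z$ be non-invertible. Gluing the saddles of line \eqref{eq:solitons} gives
\begin{equation}
\ov{M_1}{M_2}=Z(S^3\times T^{D-2}),\qquad\ov{M_i}{M_i}=Z(S^2\times T^{D-1}).
\end{equation}
For $D=2$ this says $F=\kappa^2$, and Lemma \ref{lem:jones} applies.

For $D\geq3$, both amplitudes are integers by (Z1):
\begin{equation}
F=\Big(\frac{v_4}{v_3}\Big)^2,\qquad v_4=\dim\Ha(S^3\times T^{D-3}),\qquad v_3=\dim\Ha(S^2\times T^{D-2}).
\end{equation}
They count the simple summands of the torus reductions of $Z$ to four and to three dimensions. By repeated use of Lemma \ref{lem:sum}, none of these summands is invertible. A simple 4D theory with $\dim\Ha(S^2\times S^1)=1$ has $\tau_1=\tau_2=1$, and so is invertible by Lemma \ref{lem:inv}. Each 4D summand therefore splits into at least two 3D summands. Thus $v_3\geq2v_4$ and $F\leq1/4$. Sharpness is shown in Appendix \ref{app:examples}.

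We turn to the correlator. Let $a$ now label the simple summands of the 3D theory $Z(-\times T^{D-2})$, so that $\ket{M_i}=\sum_a\ket{i,a}$. The $\ket{i,a}$ are unit vectors, orthogonal for different $a$, and Lemma \ref{lem:jones} gives
\begin{equation}
\ov{1,a}{2,a}=Z_a(S^3)\leq1/\sqrt2.
\end{equation}
In the summand $a$, the projection of line \eqref{eq:proj} for the first circle is $\ket{1,a}\bra{1,a}$. In the original theory it is supported on the product of that circle with $T^{D-2}$.

Exchanging the two circles if necessary, assume $|\ov b{M_1}|\leq|\ov b{M_2}|$. Choose phases $u_a$ such that $u_a\ov b{1,a}/\ov b{M_1}\geq0$, and define the norm one operator
\begin{equation}
\mathcal U=\sum_au_a\,\ket{1,a}\bra{1,a}.
\end{equation}
Its expectation values $\langle\mathcal U\rangle_i=\bra b\,\mathcal U\ket{M_i}/\ov b{M_i}$ obey
\begin{equation}
\langle\mathcal U\rangle_1=\frac{\sum_a|\ov b{1,a}|}{|\ov b{M_1}|}\geq1,\qquad
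|\langle\mathcal U\rangle_2|\leq\frac{\sum_aZ_a(S^3)\,|\ov b{1,a}|}{|\ov b{M_2}|}\leq\frac{\langle\mathcal U\rangle_1}{\sqrt2}.
\end{equation}
They differ by at least $1-1/\sqrt2$, which completes the proof.

\subsection{Dependence on Newton's Constant}

Assume (G1), and suppose that line \eqref{eq:dec} holds. The edge partition function then equals $\ov b{M_i}$ on either side of $L_1=L_2$, so both overlaps are non-zero at the transition. Construct $\mathcal U$ from the state $\bra b$ at that point, and regard its expectation value as a function of $x=L_2/L_1$.

At $N=\infty$ this function jumps at $x=1$, while at finite $N$ it is continuous. Consequently, for every finite $N$,
\begin{equation}
\sup_x\big|\langle\mathcal U\rangle_N(x)-\langle\mathcal U\rangle_\infty(x)\big|\geq\tfrac12\big(1-1/\sqrt2\big).
\end{equation}
This contradicts line \eqref{eq:dec}. So no non-invertible TFT decouples, whatever its boundary condition. The failure has a size which is independent of the theory and of $N$, and it is visible in a codimension-one operator of the boundary.

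\section{NUTs, Bolts and Invertible TFTs}\label{sec:nuts}

An invertible theory distinguishes two saddles through its value on their union. We therefore need a large supply of unions. Call a closed manifold \emph{positive Einstein} if it is a point or carries an Einstein metric with positive Einstein constant. After rescaling the factors, a product of such manifolds is again positive Einstein. Define
\begin{equation}
G_{h,k}=\mathbb P\big(\mathcal O(1)^{\oplus h}\oplus\mathcal O\big)\longrightarrow\CP^k.
\end{equation}
By a \emph{NUT-bolt manifold} we mean an oriented manifold of one of the following forms, with $K$ positive Einstein:
\begin{itemize}
\item $G_{h,k}\times K$, with $2\leq h\leq k$.
\item $(\CP^h\times K)/\Gamma$, with $h\geq2$. Here $\Gamma$ is a finite group, possibly trivial. It acts freely and isometrically on $K$, and acts on $\mathbb C^h\subset\CP^h$ by unitary or antiunitary maps.
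\end{itemize}
The class is closed under products with oriented positive Einstein manifolds. In Appendices \ref{app:metrics} and \ref{app:bord} we prove the following.

\begin{lemma}\label{lem:metrics}
Every connected NUT-bolt manifold is the union of two saddles with the same connected conformal boundary. Also, $G_{h,k}$ is positive Einstein for $h\geq2$, $k\geq1$.
\end{lemma}

\begin{lemma}\label{lem:gen}
For $d\geq3$ and $d\neq5$, NUT-bolt manifolds generate $\Omega_d$.
\end{lemma}

This proves Theorem \ref{thm:bord} except in five dimensions.

\subsection{Five Dimensions}

The group $\Omega_5=\Z_2$ is detected by $w_2w_3$. View $S^3$ as the unit quaternions. Let $X$ be the quotient of the round cylinder $S^3\times\mathbb R$ by
\begin{equation}
(\mathsf q,t)\mapsto(\mathsf q\,e^{2\pi i/3},t),\qquad\phi:(\mathsf q,t)\mapsto(\mathsf q\,j,\;t+\beta/4).
\end{equation}
Thus $X$ is a mapping torus of $S^3/\Z_3$, whose monodromy acts by $-1$ on $H_1=\Z_3$. The Wang sequence gives $H_1(X)=\Z$ and $H_2(X)=0$.

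For the first saddle take AdS-Schwarzschild, $B^2\times S^3$, at a small inverse temperature $\beta$. The two maps generate a group of order twelve which acts freely on $S^3$, with abelianization $\Z_4$. The quotient $M$ is smooth, and has $H_1(M)=\Z_4$ and $H_2(M)=0$.

For the second take the Eguchi-Hanson soliton $\mathcal O(-3)\times\mathbb R$ of \cite{CM}, whose boundary is the round $S^3/\Z_3\times\mathbb R$ (see Appendix \ref{app:metrics}). Right multiplication by $j$ reverses the Hopf fiber and acts antipodally on its base. So $\phi$ extends to an isometry, which acts freely because it shifts $t$. The quotient $M'$ retracts onto the mapping torus of the antipodal map of $S^2$. Hence $H_2(M')=\Z_2$, and $H_1(X)\to H_1(M')=\Z$ is an isomorphism.

For $W=\overline M\cup M'$, the Mayer-Vietoris sequence now gives $H_1(W)=\Z_4$ and $H_2(W)=\Z_2$. By the formula of Lusztig, Milnor and Peterson \cite{LMP} for closed oriented five-manifolds,
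\begin{equation}
w_2w_3[W]\equiv\sum_{i=0}^2\big(\dim H_i(W;\Z_2)-\dim H_i(W;\mathbb Q)\big)=4-1\equiv1\pmod2.
\end{equation}
This completes the proof of Theorem \ref{thm:bord}.

\subsection{No Decoupled Sectors}

We can now prove Theorem \ref{thm:main}. Its hypothesis gives $F=1$, so $Z$ is invertible by Theorem \ref{thm:gap}. By Lemma \ref{lem:inv}, $Z=\kappa^{\chi/2}\omega$. Equality of two states implies
\begin{equation}
Z(\overline M\cup M')=Z(\overline M\cup M).
\end{equation}
For thermal AdS and AdS-Schwarzschild this reads $Z(S^d)=Z(S^1\times S^D)$, so $\kappa=1$. Since a double is null-bordant, we then have $\omega(\overline M\cup M')=1$ for every pair of saddles. By Theorem \ref{thm:bord}, $\omega=1$ and $Z$ is trivial.

Finally, let an invertible theory obey line \eqref{eq:dec}. Then $\sum_Mw_M(N)\big(\ov bM-Z^{\rm edge}\big)=0$ for all $N$. Assumption (G2) gives $\ov bM=\ov b{M'}$ for each pair just used, including the Hawking-Page pair. As $\Ha(X)$ is one-dimensional, $\ket M=\ket{M'}$, and the argument above applies. Together with section \ref{sec:solitons}, this shows that under (G1) and (G2) \emph{the only oriented TFT which decouples is the trivial one}.

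\section{Conclusions}\label{sec:conc}

We have shown that the saddles of pure Einstein gravity detect every non-trivial simple unitary oriented TFT in three or more dimensions. One transition on the torus suffices for all non-invertible theories, and it detects them by a definite margin. For invertible theories, the statement reduces to the fact that pairs of saddles generate the oriented bordism group. We have not revisited the further step in \cite{CH}, from non-decoupling to a coupling with local metric fluctuations.

One case remains open. Theorem \ref{thm:gap} covers spin theories, but the saddles of section \ref{sec:nuts} are generally not spin. Our argument therefore shows only that a decoupled spin TFT is a spin bordism invariant. This settles $d=3,5,6,7$, where the spin bordism group vanishes. In $d=4$ it leaves the gravitational theta angle, which \cite{CH} excludes by definition. A spin version of Theorem \ref{thm:bord} would close the remaining dimensions.

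It would also be valuable to replace (G2) by a statement about dominant saddles, which would require comparing the actions of our solutions with those of all competing fillings.

\appendix

\section{Einstein Metrics}\label{app:metrics}

Here we prove Lemma \ref{lem:metrics}. The metrics belong to known families \cite{PP,WW,LPP,MS}. We verify them directly, since we need two fillings of exactly the same boundary.

Let $g_1$ and $g_2$ be the Fubini-Study metrics on $\CP^{h-1}$ and $\CP^k$, with K\"ahler forms $J_i$. Normalize them so that ${\rm Ric}(g_i)=2h_ig_i$, where $h_1=h$ and $h_2=k+1$. Let $\sigma$ be a connection of period $2\pi$ on the circle bundle with $d\sigma=2J_1+2J_2$. Let $K$ have dimension $\ell$, with ${\rm Ric}(g_K)=\mu g_K$. Consider
\begin{equation}\label{eq:ansatz}
ds^2=\frac{dr^2}V+V\sigma^2+\sum_ia_i^2\,g_i+r^2g_K,\qquad a_i^2=\frac{r^2-n_i^2}{n_i}.
\end{equation}
With $\rho=r^\ell a_1^{2h-2}a_2^{2k}$, we impose
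\begin{equation}\label{eq:V}
V(r)=\frac r{\rho(r)}\int_{r_0}^r\rho(u)\Big(\frac\mu{u^2}-\Lambda\Big)du,\qquad 2h_in_i+\Lambda n_i^2=\mu.
\end{equation}
If $k=0$ we drop the second factor and its constraint. If $K$ is a point, $\mu$ is simply a parameter.

The Ricci tensor is diagonal, and the submersion formulas \cite[Ch.~9]{Besse} give its eigenvalues:
\begin{align*}
R_K&=\frac\mu{r^2}-\frac1\rho\Big(\frac{\rho V}r\Big)',&
R_i&=\frac{2h_i}{a_i^2}-\frac1\rho\Big(\frac{\rho Va_i'}{a_i}\Big)'-\frac{2V}{a_i^4},\\
R_\sigma&=-\frac{(\rho V')'}{2\rho}+\sum_i\frac{2(h_i-1)V}{a_i^4},&
R_r&=R_\sigma-\sum_i2(h_i-1)V\Big(\frac{a_i''}{a_i}+\frac1{a_i^4}\Big).
\end{align*}
Line \eqref{eq:V} says $(\rho V/r)'=\rho(\mu/r^2-\Lambda)$, so $R_K=\Lambda$. Substituting this relation gives
\[
R_i=\frac{2h_in_i-\mu+\Lambda r^2}{r^2-n_i^2}=\Lambda,\qquad(\rho V')'=-2\Lambda\rho+\sum_i\frac{4(h_i-1)\rho V}{a_i^4},
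\]
and so $R_\sigma=\Lambda$. Finally $a_i''/a_i=-1/a_i^4$, so $R_r=\Lambda$.

There are two smooth ways for the geometry to end.
\begin{itemize}
\item At a \emph{bolt}, $V$ vanishes and the $a_i$ do not. There $V'=\mu/r-\Lambda r$, and the circle closes smoothly if $|V'|=2$.
\item At a \emph{NUT}, $r_0=n_1>0$ and $a_2(n_1)\neq0$. There $V'=(\mu/n_1-\Lambda n_1)/h=2$ automatically. Both $V$ and $a_1^2$ are even analytic functions of the proper distance $t$, of the form $t^2+O(t^4)$. So the sphere $S^{2h-1}$ closes smoothly.
\end{itemize}
Up to orientation, the NUT end is the disk bundle of $\mathcal O(1)^{\oplus h}\to\CP^k$. The bolt end is the disk bundle of the tautological line over its projectivization. Their union is $G_{h,k}$, which for $k=0$ is $\CP^h$.

\paragraph{Pairs of saddles.} Take $\Lambda=-D$, and rescale $K$ so that $\mu>0$ is small. Choose the small roots $n_i\simeq\mu/2h_i$. If $k\geq h$, they satisfy $0<n_2<n_1$. The equation $Dr_0+\mu/r_0=2$ has a root near $2/D$, which exceeds $n_1$. We thus have a NUT solution and a bolt solution with the same $n_i$ and $\mu$.

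In both, $V>0$ for $r>r_0$, and $V/r^2$ is a rational function tending to $1$. So both are conformally compact, with boundary metric $\sigma^2+\sum_ig_i/n_i+g_K$. For $k=0$, the group $\Gamma$ sends $\sigma\to\pm\sigma$ and acts freely by isometries on both solutions. This proves the first part of the lemma.

The soliton of section \ref{sec:nuts} is the case $D=4$, $h=2$, $k=0$, $K=\mathbb R$, $\mu=0$, $n_1=1$. With the period of $\sigma$ reduced to $2\pi/3$, the bolt condition is $V'=6$, which gives $r_0=3/2>n_1$.

\paragraph{Positive metrics on $G_{h,k}$.} Metrics of this type were constructed by Wang and Wang \cite{WW}. Take $K$ to be a point and $r_0=n_1=1$. For $R>1$ set
\[
\Lambda=\frac{2(R+h)}{R^2-1},\qquad\mu=2h+\Lambda,\qquad n_2=-\xi,
\]
where $\xi$ is the positive root of $\Lambda\xi^2-2(k+1)\xi=\mu$. The constraints hold, and $\Lambda R^2-2R=\mu$. Hence $\xi>R$ and $a_2^2>0$ on $[1,R]$. There is a smooth bolt at $r=R$ provided that
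\[
I(R)=\int_1^R(u^2-1)^{h-1}(\xi^2-u^2)^k\Big(\frac\mu{u^2}-\Lambda\Big)du
\]
vanishes. In that case $V>0$ on $(1,R)$, because the integrand changes sign only once.

As $R\to\infty$ we have $\Lambda R\to2$ and $\xi/R\to k+1$, so
\[
R^{2-2h-2k}I\to-2\int_0^1x^{2h-2}\big((k+1)^2-x^2\big)^kdx<0.
\]
For $R=1+\epsilon$ with $\epsilon\to0$, we have $\Lambda\epsilon\to h+1$ and $(\xi-1)/\epsilon\to c=(h+k+1)/(h+1)>1$. So
\[
(2\epsilon)^{-h-k}I\to\int_0^1(c-x)^k\,\frac{d}{dx}\big(x^h(1-x)\big)\,dx=k\int_0^1x^h(1-x)(c-x)^{k-1}dx>0.
\]
By continuity $I$ has a zero, which proves the second part.

\section{Bordism Generators}\label{app:bord}

Here we prove Lemma \ref{lem:gen}. We use the following classical results of Thom, Rohlin, Dold, Milnor, Novikov and Wall \cite{Dold,Wall,Stong}. Let $\mathfrak N_*$ be the unoriented bordism ring.
\begin{enumerate}
\item[(B1)] Each $\Omega_d$ is finitely generated, and its torsion has exponent two. Modulo torsion, $\Omega_*$ is polynomial with one generator in each dimension $2q$, $q$ even. Let $s_q$ be the sum of the $q$-th powers of the Chern roots. A manifold serves as this generator, locally at a prime $p$, when the $p$-adic valuation of $s_q$ is as small as possible. The minimum is $1$ if $q+1$ is a power of $p$, and $0$ otherwise.
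\item[(B2)] The group $\Omega_*/2\Omega_*$ embeds in $\mathfrak N_*$, and the image of the torsion is $\partial\mathfrak W$. Here $\mathfrak W\subset\mathfrak N_*$ is the subalgebra of manifolds whose $w_1$ is induced by a map to $S^1$. The derivation $\partial$ takes a regular fiber of that map. The algebra $\mathfrak W$ is polynomial on the $\CP^{2^i}$, $i\geq1$, and one generator in each dimension $2j-1$ and $2j$, for $j$ not a power of two.
\item[(B3)] For $m$ odd and $n$ even, the Dold manifold $P(m,n)=(S^m\times\CP^n)/\Z_2$ is orientable. Here $\Z_2$ acts by the antipodal map and conjugation. The manifold is indecomposable in $\mathfrak N_*$ when $\binom{m+n-1}n$ is odd.\footnote{This follows from Dold's formula $w=(1+c_1)^m(1+c_1+c_2)^{n+1}$, where $c_i$ has degree $i$ and $c_1^{m+1}=c_2^{n+1}=0$. The top power sum of the Stiefel-Whitney roots is $\binom{m+n}n+\binom{m+n-1}{n-1}$ modulo two.} The ring $\mathfrak N_*$ is polynomial on the $\RP^{2i}$ and one indecomposable in each dimension $2j-1$ as above.
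\end{enumerate}
It suffices to show that NUT-bolt manifolds span $\Omega_d/p\Omega_d$ for every prime $p$.

\subsection{Odd Primes}

Let $q=h+k$ be even, and let $x$ be the hyperplane class of $\CP^k$.\footnote{For a related use of projective bundles as bordism generators, see \cite{SU}.} The cohomology of $G_{h,k}$ has a second generator $y$, with $y(y+x)^h=0$ and $\int x^ky^h=1$. The stable Chern roots are $x$ ($k+1$ times), $y+x$ ($h$ times) and $y$.

We have $x^q=0$ and $(y+x)^q=(y+x)^hx^k=x^ky^h$. When $y^q=y\big((y+x)-x\big)^{q-1}$ is expanded, only the term containing $(y+x)^{h-1}$ survives. Hence
\[
c_h:=s_q(G_{h,q-h})=h+(-1)^h\binom{q-1}{h-1}.
\]
Using this formula for all $h\geq1$, we find $c_1=0$ and
\[
(1-t)^2\sum_{h\geq1}c_h\,t^{h-1}=1-(1-t)^{q+1}.
\]
So for $1\leq j\leq q/2-1$, the number $\binom{q+1}j$ is an integer combination of the $c_h$ with $2\leq h\leq q/2$.

Fix an odd prime $p$. If $p\nmid q+1$ or $q+1=p$, then $\CP^q$ is a generator, since $s_q(\CP^q)=q+1$. Otherwise write $q+1=p^eu$ with $p\nmid u$. Take $j=p^e$ if $u>1$, and $j=p^{e-1}$ if $u=1$. Then $3\leq j\leq(q+1)/3$, which implies $j\leq q/2-1$. By Kummer's theorem $\binom{q+1}j$ has the minimal valuation in (B1). So some $G_{h,k}$ with $2\leq h\leq k$ is a generator.

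All of these generators are both NUT-bolt and positive Einstein. Every monomial in them is therefore a NUT-bolt manifold, and these monomials span $\Omega_d/p\Omega_d$.

\subsection{The Prime Two}

By (B1), products of the $\CP^{2i}$ span $\Omega_d/2\Omega_d$ modulo torsion, and they are NUT-bolt manifolds. By (B2), it remains to span $\partial\mathfrak W$ inside $\mathfrak N_d$.

For $j=2^e(2u+1)$ with $u\geq1$, define a manifold of dimension $2j-1$ by
\[
F_j=P(2^{e+1}-1,\,2^{e+1}u)\quad(j\text{ even}),\qquad F_j=P(2j-5,\,2)\quad(j\text{ odd}).
\]
The binomial coefficient in (B3) is odd in both cases, by Lucas' theorem. For $j\neq3$ the sphere has dimension $m\geq3$, so $F_j$ is both NUT-bolt and positive Einstein. The class $F_3$ is represented by the symmetric space $\mathrm{Wu}=SU(3)/SO(3)$. In particular, (B3) shows that positive Einstein manifolds span $\mathfrak N_*$.

Let $T_j$ be the mapping torus of the involution of $F_j$ which reflects one coordinate of $S^m$. This involution reverses orientation, so $T_j\in\mathfrak W$ and $\partial T_j=F_j$. Since $\partial$ preserves decomposables, $T_j$ is indecomposable in $\mathfrak W$. Thus the $F_j$, $T_j$ and $\CP^{2^i}$ generate $\mathfrak W$. We apply $\partial$ to each monomial in them.

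First consider a monomial $T_jA$ with $j\neq3$. Add the two maps to $S^1$ and take a fiber. This gives
\[
\partial(T_jA)=(F_j\times\widetilde A)/\Z_2=(\CP^n\times S^m\times\widetilde A)/\Z_2^2,
\]
where $\widetilde A$ is the orientation cover. The right side makes sense for any closed $A$, and is always orientable. Its class in $\mathfrak N_*$ depends only on that of $A$, since the same construction applies to bordisms. So we may replace $A$ by a disjoint union of positive Einstein manifolds. The group $\Z_2^2$ acts freely on $S^m\times\widetilde A$, so the result is a union of NUT-bolt manifolds.

For any other monomial, $\partial$ gives zero or a monomial in $T_3^2$, the $F_j$ and the $\CP^{2^i}$. The class $T_3\in\mathfrak N_6$ is a polynomial in $\RP^2,\RP^4,\RP^6$, and $[\RP^n]^2=[\CP^n]$. So we are left with products of the $\CP^{2i}$, the $F_j$ with $j\neq3$, and $\mathrm{Wu}$. Such a product is a NUT-bolt manifold unless it is a pure power of $\mathrm{Wu}$. The first power occurs only for $d=5$. For the higher powers, it suffices to represent $\mathrm{Wu}^2$, the non-zero element of $\Omega_{10}=\Z_2$.

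Consider $Y=(\CP^3\times S^2\times S^2)/\Z_2^2$. Each generator acts antipodally on one sphere. On $\CP^3$ the two generators act by
\[
[\bar z_0:\bar z_1:\bar z_2:\bar z_3]\qquad\text{and}\qquad[\bar z_0:\bar z_1:\bar z_2:-\bar z_3].
\]
Both preserve the total orientation, so $Y$ is a NUT-bolt manifold. It fibers over $\RP^2\times\RP^2$, whose mod two cohomology has generators $x_1,x_2$. Put $\alpha=x_1+x_2$ and $\eta=x_1x_2$.

The four coordinates define plane bundles with $w_1=\alpha$ and $w_2=0,0,0,\eta$. These are complex line bundles twisted by $\alpha$, for which $w_2$ is additive under tensor products. Let $y$ be $w_2$ of the tautological bundle. The Euler sequence gives $y^3(y+\eta)=0$ and
\begin{align*}
w(Y)&=\frac{(1+x_1)^3(1+x_2)^3}{1+\alpha}\;(1+\alpha+y)^3(1+\alpha+y+\eta)\\
&=\big(1+\alpha^2+\eta+\eta\alpha+\eta^2\big)\big(1+\eta y+\eta(1+\alpha)(1+y^2)\big).
\end{align*}
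Here we used $\alpha^3=\eta\alpha$ and $\eta\alpha^2=\alpha^4=0$. Thus $w_4=\eta y$ and $w_6=\eta y^2+\eta^2y$, so that $w_4w_6=\eta^2y^3\neq0$. Hence $Y$ represents $\mathrm{Wu}^2$, which completes the proof.

\section{Examples}\label{app:examples}

\paragraph{Gauge theories.} Consider a $\Z_n$ gauge theory with a $p$-form potential, $1\leq p\leq D-1$. The state $\ket{M_i}$ is the uniform superposition of the classes in $H^p(T^D;\Z_n)$ which extend over $M_i$. These form subgroups of rank $\binom{D-1}p$, whose intersection has rank $\binom{D-2}p$. Therefore
\begin{equation}
F=n^{-2\binom{D-2}{p-1}}.
\end{equation}
Ordinary $\Z_2$ gauge theory has $F=1/4$, so the bound for $D\geq3$ is sharp. For $2\leq p\leq D-2$, the space $\Ha(S^1\times S^{D-1})$ is one-dimensional. No correlator then sees the ordinary Hawking-Page transition, although the solitons still detect the theory.

\paragraph{Chern-Simons theories.} For $D=2$ we have $F=S_{00}^2=1/\sum_ad_a^2$, where the $d_a$ are the quantum dimensions. The spin theory $U(1)_2\times U(1)_{-1}$ has no framing anomaly and has $F=1/2$, so the bound for $D=2$ is sharp.

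\paragraph{Invertible theories.} The theories $e^{i\theta\,{\rm sign}(M)}$ in $d=4$ and $(-1)^{w_2w_3}$ in $d=5$ assign equal states to both fillings of every $S^p\times S^{D-p}$, since these glue to a sphere. They thus evade all of the generalized Hawking-Page transitions. The first is detected by the NUT and bolt solutions whose union is $\CP^2$. The second changes sign between the two five-dimensional saddles of section \ref{sec:nuts}.

\end{document}
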